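\documentclass{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\renewcommand{\P}{\mathrm P}
\newcommand{\Q}{\mathrm Q}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\EE}{\mathsf E}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\emptyset}{\varnothing}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Dragon transversals of polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

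\begin{abstract}
Two flats of a polymatroid can have the ranks of two subspaces that meet, although no extension of the polymatroid has a point on both. We show that under the dragon Hall--Rado condition, independent transversals behave as if this point existed: one of them spans a hyperplane containing neither flat. This gives a connectedness theorem for the intersection of two arbitrary polymatroids. We deduce a corrected form of Laso\'n's common basis conjecture for two bases, and a criterion for a cubic relation among the bases of an arbitrary matroid to follow from quadratic ones.
\end{abstract}

\section{Introduction}
\noindent
Let $E$ be a finite set. A \emph{polymatroid} $\P$ on $E$ is a monotone submodular function $\rk_\P\colon 2^E\to\ZZ_{\ge0}$ with $\rk_\P(\emptyset)=0$. Its \emph{rank} is $r=\rk_\P(E)$. A vector $\bu\in\ZZ^E_{\ge0}$ is \emph{independent} if $\bu(A)\le\rk_\P(A)$ for all $A\subseteq E$, and an independent vector with $\bu(E)=r$ is a \emph{basis}. An element of rank zero is a \emph{loop}.

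\begin{definition}
Let $\P$ and $\Q$ be polymatroids on $E$ of ranks $r\ge1$ and $r-1$. We call $(\P,\Q)$ a \emph{dragon pair} if, for every non-loop $i$ of $\P$, there is a basis $\bu$ of $\Q$ such that $\bu+\be_i$ is a basis of $\P$.
\end{definition}

The main examples come from sequences $S_1,\dotsc,S_{r-1}$ of subsets of $E$ satisfying the \emph{dragon Hall--Rado condition}
\[
\rk_\P\Big(\bigcup_{j\in J}S_j\Big)\ge|J|+1\quad\text{for all nonempty }J\subseteq\{1,\dotsc,r-1\}.
\]
A \emph{transversal} of the sequence is a vector $\be_{i_1}+\dotsb+\be_{i_{r-1}}$ with $i_j\in S_j$. When $\P$ is loopless, the transversals are the bases of a polymatroid forming a dragon pair with $\P$ (Lemma~\ref{lem:ineq}). The condition goes back to the dragon marriage theorem of \cite{Pos09}. It determines the intersection numbers of the simplicial generators in the Chow ring of a matroid \cite{BES} or of a polymatroid \cite[Section 6.2]{EL}.

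\medskip
In a dragon pair, each non-loop completes some basis of $\Q$ to a basis of $\P$. We study when two elements complete the same one. This asks for a common lattice point of three base polytopes, so the polymatroid intersection theorem does not apply. The answer involves the following notion: subsets $X,Y\subseteq E$ are \emph{skew} if
\[
\rk_\P(X)+\rk_\P(Y)=\rk_\P(X\cup Y).
\]

\begin{theorem}\label{thm:main}
Let $\P$ be a loopless polymatroid on $E$ of rank $r\ge1$, and let $X,Y\subseteq E$. The following are equivalent.
\begin{enumerate}
\item The sets $X$ and $Y$ are not skew.
\item For every dragon pair $(\P,\Q)$, there are a basis $\bu$ of $\Q$ and elements $x\in X$, $y\in Y$ such that $\bu+\be_x$ and $\bu+\be_y$ are bases of $\P$.
\item For every sequence satisfying the dragon Hall--Rado condition, there are a transversal $\bu$ and elements $x\in X$, $y\in Y$ such that $\bu+\be_x$ and $\bu+\be_y$ are bases of $\P$.
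\end{enumerate}
\end{theorem}

When $\P$ is the matroid of a vector configuration, the implication $(1)\Rightarrow(2)$ has a short geometric proof. Choose a nonzero vector $p$ in the spans of both $X$ and $Y$, and apply the intersection theorem to the contraction by $p$. This produces a basis of $\Q$ spanning a hyperplane that misses $p$, and hence contains neither $X$ nor $Y$. In general there is no such $p$. For instance, the V\'amos matroid has two coplanar lines that meet in no extension \cite{Oxl11}. Our proof replaces $p$ by a complete flag of flats, along which the failure of $X$ and $Y$ to be skew can be followed.

\medskip
A polymatroid is \emph{connected} if its ground set has no partition into two nonempty skew sets. For a dragon pair, let $G(\P,\Q)$ be the graph on $E$ in which distinct $i$ and $j$ are adjacent if $\bu+\be_i$ and $\bu+\be_j$ are bases of $\P$ for some basis $\bu$ of $\Q$.

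\begin{corollary}\label{cor:connected}
Let $(\P,\Q)$ be a dragon pair. If the restriction of $\P$ to $A\subseteq E$ is connected, then $A$ induces a connected subgraph of $G(\P,\Q)$. The components of $G(\P,\Q)$ are the components of $\P$, whatever $\Q$ is.
\end{corollary}

Our motivation comes from partitions of a matroid into bases. Suppose that $F\cup x$ and $F\cup y$ can each be partitioned into $k\ge 2$ bases. Laso\'n conjectured that the two partitions can be chosen to share a basis \cite{Las21}. This is false for $k=2$ \cite[Theorem 14.1]{Erc}. We show that under a dragon condition, a stronger conclusion holds once $x$ and $y$ may vary in two sets that are not skew.

\begin{definition}
Let $\M$ be a matroid on $E$ of rank $r$, let $k\ge2$, and let $F\subseteq E$ have $kr-1$ elements. Two elements $x,y\in E$ are \emph{interchangeable over $F$} if there is a partition $F=I\sqcup B_2\sqcup\dotsb\sqcup B_k$ such that $I\cup x$, $I\cup y$, and $B_2,\dotsc,B_k$ are bases.
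\end{definition}

\begin{theorem}\label{thm:partition}
Suppose that $|F|=kr-1$ and that $|A|\le k\rk_\M(A)-1$ for all nonempty $A\subseteq F$. Suppose that $X,Y\subseteq E$ are not skew in $\M$, or are not skew in $\M/u$ for some $u\in F$. Then some $x\in X$ and $y\in Y$ are interchangeable over $F$.
\end{theorem}

\begin{corollary}\label{cor:triangle}
Let $\M$ be a matroid on $F\sqcup\{x,y\}$ such that $F\cup x$ and $F\cup y$ can each be partitioned into $k\ge2$ bases. If $x$ and $y$ lie in a common circuit with at most three elements, then they are interchangeable over $F$.
\end{corollary}

Laso\'n's conjecture arose from White's conjecture that the toric ideal of every matroid is generated by quadrics \cite{Whi80}. The stronger version, which allows only symmetric exchanges, was disproved in \cite{Lar26}. A \emph{quadratic move} replaces two bases in a sequence by two bases with the same multiset union. White's conjecture says that quadratic moves connect any two sequences with the same multiset union. After adding parallel elements, one may assume that the bases in each sequence are disjoint.

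\begin{theorem}\label{thm:cubic}
Let $(B_1,B_2,B_3)$ and $(B_1',B_2',B_3')$ be partitions of a matroid $\M$ on $E$ into bases, with $B_1'=(B_1\setminus i)\cup j$ for some $i\in B_1$ and $j\notin B_1$. Let $C$ be the circuit in $B_1\cup j$, let $F=E\setminus(B_1\cup j)$, and let $T$ be the largest subset of $F$ with $|T|=2\rk_\M(T)$. Suppose that $i$ and $j$ lie in the same component of the restriction to $C$ of $\M/T$, or of $\M/(T\cup u)$ for some $u\in F\setminus T$. Then the two partitions are connected by at most $2|C|-1$ quadratic moves. In particular, this holds if $T$ and $C$ are skew.
\end{theorem}

These results fall short of White's quadratic conjecture, which we do not prove. Remark~\ref{rem:gap} describes the obstacle. They relate to earlier work as follows.
\begin{itemize}
\item When $X=Y$ is a single element, Theorem~\ref{thm:main} reduces to the matching interpretation of the dragon Hall--Rado condition; see \cite[Proposition 5.2.3]{BES}.
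\item In \cite[Theorems 12.1 and 14.1]{Erc}, common bases are found when $k$ is large compared with the rank, and for $k=2$ in rank at most three. Theorem~\ref{thm:partition} and Corollary~\ref{cor:triangle} put no restriction on $k$ or the rank, and they give $k-1$ common bases.
\item White's quadratic conjecture is known for a number of classes of matroids; see \cite{Lar26,Erc}. Theorem~\ref{thm:cubic} restricts the relation instead of the matroid.
\end{itemize}

\medskip
In Section 2, we reduce to matroids and construct a flag of flats from a dragon pair. In Section 3, we study skewness along such a flag. In Section 4, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:connected}. In Section 5, we treat partitions into bases.

\subsection*{Notations}
The standard basis vectors of $\ZZ^E$ are $\be_i$, and $\bu(A)=\sum_{i\in A}u_i$. We omit braces around one-element sets. For matroids we follow \cite{Oxl11}, except that a contraction $\M/Z$ keeps the ground set of $\M$, with the elements of $Z$ as loops. If $I$ is independent and $x\in\cl_\M(I)\setminus I$, then $C_\M(x,I)$ is the unique circuit in $I\cup x$.

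\section{Dragon pairs}

We first relate dragon pairs to rank inequalities and to matroids. We then show that every dragon pair of matroids has a triangular system of hyperplanes.

\subsection{Inequalities and multisymmetric lifts}

We use the intersection theorem of \cite{Edm70}: two polymatroids $\P_1,\P_2$ on $E$ of the same rank $s$ have a common basis if and only if $\rk_{\P_1}(A)+\rk_{\P_2}(E\setminus A)\ge s$ for all $A\subseteq E$.

\begin{lemma}\label{lem:ineq}
Let $\P$ be loopless of rank $r\ge1$, and let $\Q$ have rank $r-1$. Then $(\P,\Q)$ is a dragon pair if and only if
\begin{equation}\label{eq:dragon}
\rk_\P(A)+\rk_\Q(E\setminus A)\ge r\quad\text{for all nonempty }A\subseteq E.
\end{equation}
In particular, the transversals of a sequence satisfying the dragon Hall--Rado condition are the bases of a polymatroid $\Q$ such that $(\P,\Q)$ is a dragon pair.
\end{lemma}

\begin{proof}
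Suppose that $(\P,\Q)$ is a dragon pair. Choose $i\in A$ and a basis $\bu$ of $\Q$ such that $\bu+\be_i$ is a basis of $\P$. Then $\rk_\P(A)\ge\bu(A)+1$ and $\rk_\Q(E\setminus A)\ge\bu(E\setminus A)$, which gives \eqref{eq:dragon}.

Conversely, fix $i\in E$. The vectors $\bu\ge0$ such that $\bu+\be_i$ is a basis of $\P$ are the bases of the polymatroid of rank $r-1$ with rank function
\[
A\mapsto\min\{\rk_\P(A),\ \rk_\P(A\cup i)-1\}.
\]
This function is at least $\rk_\P(A)-1$. By \eqref{eq:dragon} and the intersection theorem, this polymatroid shares a basis with $\Q$.

The transversals of nonempty sets $S_1,\dotsc,S_{r-1}$ are the bases of the polymatroid $\Q$ with $\rk_\Q(A)=|\{j:S_j\cap A\ne\emptyset\}|$. For this $\Q$, the inequality \eqref{eq:dragon} reads $\rk_\P(A)\ge1+|\{j:S_j\subseteq A\}|$. It follows from looplessness if no $S_j$ lies in $A$, and from the dragon Hall--Rado condition otherwise.
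\end{proof}

Let $\pi\colon\EE\to E$ be a map of finite sets with $|\pi^{-1}(i)|\ge\rk_\P(i)$ for all $i$. For $I\subseteq\EE$, set $p_\pi(I)=\sum_{j\in I}\be_{\pi(j)}$. The \emph{multisymmetric lift} $\M_\pi(\P)$ is the matroid on $\EE$ in which $I$ is independent if and only if $p_\pi(I)$ is independent in $\P$. It satisfies $\rk_{\M_\pi(\P)}(\pi^{-1}(A))=\rk_\P(A)$ for all $A\subseteq E$; see \cite[Section 3.1]{EL}.

\begin{lemma}\label{lem:lift}
Let $(\P,\Q)$ be a dragon pair, and let $\pi$ be such that both lifts are defined. Then $(\M_\pi(\P),\M_\pi(\Q))$ is a dragon pair.
\end{lemma}

\begin{proof}
Let $j$ be a non-loop of $\M_\pi(\P)$, so that $i=\pi(j)$ is a non-loop of $\P$. Choose a basis $\bu$ of $\Q$ such that $\bu+\be_i$ is a basis of $\P$. Since $u_i+1\le|\pi^{-1}(i)|$, there is $I\subseteq\EE\setminus j$ with $p_\pi(I)=\bu$. Then $I$ is a basis of $\M_\pi(\Q)$, and $I\cup j$ is a basis of $\M_\pi(\P)$.
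\end{proof}

\subsection{A triangular system of hyperplanes}

Let $(\M,\N)$ be a dragon pair of matroids on $E$, where $\M$ has rank $r$ and may have loops. Call a set \emph{admissible} if it is a basis of $\N$ and is independent in $\M$. Admissible sets exist because $r\ge1$, and each spans a hyperplane of $\M$.

\begin{proposition}\label{prop:flag}
There are a basis $\{f_1,\dotsc,f_r\}$ of $\M$ and admissible sets $I_1,\dotsc,I_r$ such that
\[
f_1,\dotsc,f_{\ell-1}\in I_\ell\quad\text{and}\quad f_\ell\notin\cl_\M(I_\ell)\qquad\text{for all }1\le\ell\le r.
\]
\end{proposition}

The proof uses the shortest augmenting paths of the matroid intersection algorithm \cite[Chapter 41]{Sch03}. We recall the standard exchange lemma behind it.

\begin{lemma}\label{lem:exchange}
Let $B$ be a basis of a matroid, and let $y_1,\dotsc,y_m\in B$ and $x_1,\dotsc,x_m\notin B$ be distinct. Suppose that $y_a\in C(x_a,B)$ for all $a$, and that $y_a\notin C(x_b,B)$ whenever $a<b$. Then $(B\setminus\{y_1,\dotsc,y_m\})\cup\{x_1,\dotsc,x_m\}$ is a basis.
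\end{lemma}

\begin{proof}
The set $(B\setminus y_1)\cup x_1$ is a basis. The fundamental circuits of $x_2,\dotsc,x_m$ avoid $y_1$, so they are the same with respect to this basis. Now induct on $m$.
\end{proof}

The next lemma says that exactly one element of a prescribed set can be moved off the hyperplane. We do not get to choose which one.

\begin{lemma}\label{lem:one}
Let $I$ be admissible, and let $S\subseteq I$ be nonempty. Then there are $f\in S$ and an admissible set $I'$ such that $S\setminus f\subseteq I'$ and $f\notin\cl_\M(I')$.
\end{lemma}

\begin{proof}
Let $H=\cl_\M(I)$. Form a directed graph on $E$ which has, for $y\in I$ and $x\notin I$, the arcs
\[
y\to x\ \text{ if } y\in C_\N(x,I),\qquad x\to y\ \text{ if } x\in H\text{ and }y\in C_\M(x,I).
\]
Let $R\supseteq S$ be the set of elements reachable from $S$.

We claim that $R\not\subseteq H$. Suppose otherwise. Then $C_\M(x,I)\subseteq R$ for all $x\in R\setminus I$, so $\rk_\M(R)=|I\cap R|$. Also $C_\N(x,I)$ is disjoint from $R$ for all $x\notin R\cup I$, so $\rk_\N(E\setminus R)=|I\setminus R|$. Choose $s\in S$. It is not a loop of $\M$, so there is a basis $J$ of $\N$ with $s\notin J$ such that $J\cup s$ is a basis of $\M$. Then
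\[
|J\cap R|+1\le|I\cap R|\quad\text{and}\quad|J\setminus R|\le|I\setminus R|.
\]
This contradicts $|J|=|I|$, and proves the claim.

Choose a shortest path from $S$ to $E\setminus H$, say
\[
y_1\to x_1\to y_2\to x_2\to\dotsb\to y_m\to x_m.
\]
By minimality, $y_1$ is its only vertex in $S$, and $x_m$ is its only vertex outside $H$. Moreover, there is no arc $y_a\to x_b$ with $b>a$, and no arc $x_a\to y_b$ with $b>a+1$. Set
\[
f=y_1\quad\text{and}\quad I'=(I\setminus\{y_1,\dotsc,y_m\})\cup\{x_1,\dotsc,x_m\}.
\]
Then $S\setminus f\subseteq I'$, and $I'$ is a basis of $\N$ by Lemma~\ref{lem:exchange}.

The set $I\cup x_m$ is a basis of $\M$, and $C_\M(x_a,I\cup x_m)=C_\M(x_a,I)$ for $a<m$. Apply Lemma~\ref{lem:exchange} to this basis and the pairs $(x_{m-1},y_m),\dotsc,(x_1,y_2)$, in this order. It shows that $I'\cup f$ is a basis of $\M$. As $f\notin I'$, the set $I'$ is admissible and does not span $f$.
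\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flag}]
Let $I_r$ be any admissible set, and let $f_r$ be any element outside $\cl_\M(I_r)$. Set $Z_{r-1}=I_r$. For $\ell=r-1,\dotsc,1$ in turn, apply Lemma~\ref{lem:one} to $I_r$ and its $\ell$-element subset $Z_\ell$. Call the resulting element $f_\ell$ and the resulting admissible set $I_\ell$, and set $Z_{\ell-1}=Z_\ell\setminus f_\ell$. Then $Z_{\ell-1}=\{f_1,\dotsc,f_{\ell-1}\}$ lies in $I_\ell$, and $f_\ell\notin\cl_\M(I_\ell)$. Finally, $\{f_1,\dotsc,f_r\}=I_r\cup f_r$ is a basis.
\end{proof}

\section{Skewness along a flag}

Fix a matroid $\M$ on $E$ of rank $r$ and subsets $X,Y\subseteq E$. For $Z\subseteq E$, set
\[
\kappa(Z)=\rk_\M(X\cup Z)+\rk_\M(Y\cup Z)-\rk_\M(X\cup Y\cup Z)-\rk_\M(Z).
\]
This is the local connectivity of $X$ and $Y$ in $\M/Z$. It is nonnegative by submodularity, and it vanishes exactly when $X$ and $Y$ are skew in $\M/Z$. It is not monotone in $Z$, but we have the following.

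\begin{lemma}\label{lem:kappa}
If $f\notin\cl_\M(X\cup Z)$ or $f\notin\cl_\M(Y\cup Z)$, then $\kappa(Z)\le\kappa(Z\cup f)$.
\end{lemma}

\begin{proof}
By symmetry, assume that $f\notin\cl_\M(X\cup Z)$. Write $\delta(A)=\rk_\M(A\cup f)-\rk_\M(A)$, which weakly decreases as $A$ grows. We have $\delta(X\cup Z)=\delta(Z)=1$, and therefore
\[
\kappa(Z\cup f)-\kappa(Z)=\delta(Y\cup Z)-\delta(X\cup Y\cup Z)\ge0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:skew}
Let $\{f_1,\dotsc,f_r\}$ be a basis of $\M$, and let $H_1,\dotsc,H_r$ be flats such that $f_1,\dotsc,f_{\ell-1}\in H_\ell$ and $f_\ell\notin H_\ell$ for all $\ell$. If each $H_\ell$ contains $X$ or $Y$, then $X$ and $Y$ are skew.
\end{proposition}

\begin{proof}
Let $Z_\ell=\{f_1,\dotsc,f_\ell\}$. The flat $H_\ell$ contains $X\cup Z_{\ell-1}$ or $Y\cup Z_{\ell-1}$, and it does not contain $f_\ell$. Lemma~\ref{lem:kappa} gives
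\[
0\le\kappa(\emptyset)\le\kappa(Z_1)\le\dotsb\le\kappa(Z_r).
\]
The last term is zero because $Z_r$ spans.
\end{proof}

\begin{remark}
For subspaces of a vector space, it would be enough that the hyperplanes $H_\ell$ have zero intersection. This is not enough for flats. Write the V\'amos matroid as a union of four lines $X,Y,Z,Z'$, any two of which are coplanar except $Z$ and $Z'$. The planes $X\cup Z$, $Y\cup Z$, $X\cup Z'$, and $Y\cup Z'$ have no non-loop in common in any extension, and each contains $X$ or $Y$. Yet $X$ and $Y$ are not skew. This is why we need the flag in Proposition~\ref{prop:flag}.
\end{remark}

\section{Proofs of main theorems}

We first prove the main implication in a form that allows loops.

\begin{proposition}\label{prop:main}
Let $(\P,\Q)$ be a dragon pair, and let $X,Y\subseteq E$ be not skew in $\P$. Then there are a basis $\bu$ of $\Q$ and elements $x\in X$, $y\in Y$ such that $\bu+\be_x$ and $\bu+\be_y$ are bases of $\P$.
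\end{proposition}

\begin{proof}
Let $(\M,\N)$ be the dragon pair of lifts given by Lemma~\ref{lem:lift}. The sets $\pi^{-1}(X)$ and $\pi^{-1}(Y)$ are not skew in $\M$. Take $I_1,\dotsc,I_r$ as in Proposition~\ref{prop:flag}. By Proposition~\ref{prop:skew}, some hyperplane $\cl_\M(I_\ell)$ misses an element $\tilde x\in\pi^{-1}(X)$ and an element $\tilde y\in\pi^{-1}(Y)$. Then $I_\ell\cup\tilde x$ and $I_\ell\cup\tilde y$ are bases of $\M$. We take $\bu=p_\pi(I_\ell)$, $x=\pi(\tilde x)$, and $y=\pi(\tilde y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:main} gives $(1)\Rightarrow(2)$, and Lemma~\ref{lem:ineq} gives $(2)\Rightarrow(3)$.

For $(3)\Rightarrow(1)$, suppose that $X$ and $Y$ are skew, of ranks $p$ and $q$. Submodularity gives $\rk_\P(X\cap Y)=0$, so they are disjoint. The greedy algorithm gives a basis $\mathbf b$ of $\P$ with $\mathbf b(X)=p$ and $\mathbf b(X\cup Y)=p+q$. Write $\mathbf b=\be_{i_1}+\dotsb+\be_{i_r}$ with $i_1,\dotsc,i_{p+q}\in X\cup Y$, and set $S_j=\{i_j,i_{j+1}\}$. For nonempty $J$, we have
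\[
\rk_\P\Big(\bigcup_{j\in J}S_j\Big)\ge\mathbf b\Big(\bigcup_{j\in J}S_j\Big)\ge|J|+1,
\]
so the dragon Hall--Rado condition holds. Every transversal $\bu$ satisfies $\bu(X)+\bu(Y)\ge p+q-1$. If $\bu+\be_x$ and $\bu+\be_y$ were bases with $x\in X$ and $y\in Y$, we would have $\bu(X)\le p-1$ and $\bu(Y)\le q-1$. Hence (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:connected}]
Suppose that the restriction to $A$ is connected, and let $A=X\sqcup Y$ with both parts nonempty. The parts are not skew, so Proposition~\ref{prop:main} gives an edge between them. Hence $A$ induces a connected subgraph. On the other hand, all bases of $\P$ have the same coordinate sum on a given component of $\P$. So no edge joins two different components.
\end{proof}

\begin{remark}
The proof is effective. For matroids given by independence oracles, it finds $\bu$, $x$, and $y$ with one matroid intersection and $r-1$ shortest path computations in a single directed graph. The same $r$ admissible sets work for every pair $X,Y$.
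\end{remark}

\section{Partitions into bases}

We use the matroid union theorem \cite[Chapter 42]{Sch03}. For matroids $\M_1,\dotsc,\M_k$ on $E$, the unions $I_1\cup\dotsb\cup I_k$ with $I_a$ independent in $\M_a$ are the independent sets of a matroid. A set $F$ is such a union if and only if $|A|\le\sum_a\rk_{\M_a}(A)$ for all $A\subseteq F$.

\subsection{Interchangeable elements}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Let $Z$ be $\emptyset$ or $\{u\}$, chosen so that $X$ and $Y$ are not skew in $\M/Z$. The hypothesis on $F$ implies that $Z$ is independent. The matroid $\M/Z$ has positive rank because $X$ and $Y$ are not skew in it.

Let $e$ be a non-loop of $\M/Z$. We claim that
\begin{equation}\label{eq:union}
|A|\le\rk_\M(A\cup Z\cup e)-|Z|-1+(k-1)\rk_\M(A)\quad\text{for all }A\subseteq F\setminus Z.
\end{equation}
Both sides vanish when $A$ is empty, so let $A$ be nonempty. If $\rk_\M(A\cup Z)=\rk_\M(A)+|Z|$, then the right-hand side is at least $k\rk_\M(A)-1\ge|A|$. Otherwise $Z=\{u\}$ and $u\in\cl_\M(A)$. The right-hand side is then at least $k\rk_\M(A)-2$, and the hypothesis applied to $A\cup u$ gives $|A|\le k\rk_\M(A)-2$. This proves \eqref{eq:union}.

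Apply the union theorem to $\M/(Z\cup e)$ and $k-1$ copies of $\M$. Their ranks add up to $|F\setminus Z|$. We obtain a partition of $F\setminus Z$ into a basis of $\M/(Z\cup e)$ and $k-1$ bases of $\M$.

Now consider the sets $I\subseteq F\setminus Z$ such that $F\setminus(Z\cup I)$ is a union of $k-1$ disjoint bases of $\M$. They are the bases of the dual of the union of $k-1$ copies of $\M|(F\setminus Z)$. Let $\N$ be this dual, extended to $E$ by loops. Its rank is $r-|Z|-1$, and the previous paragraph shows that $(\M/Z,\N)$ is a dragon pair.

By Proposition~\ref{prop:main}, there are a basis $I$ of $\N$ and elements $x\in X$, $y\in Y$ such that $I\cup Z\cup x$ and $I\cup Z\cup y$ are bases of $\M$. Thus $x$ and $y$ are interchangeable over $F$.
\end{proof}

To drop the inequalities on $F$, we contract the part where they fail. Let $|F|=kr-1$, and suppose that $F$ is a union of $k$ independent sets. Call $A\subseteq F$ \emph{tight} if $|A|=k\rk_\M(A)$. The function $k\rk_\M(A)-|A|$ is nonnegative and submodular on subsets of $F$, so there is a largest tight set $T$.

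\begin{lemma}\label{lem:tight}
With this notation, the following hold.
\begin{enumerate}
\item The set $F\setminus T$ satisfies the hypotheses of Theorem~\ref{thm:partition} in $\M/T$.
\item Elements that are interchangeable over $F\setminus T$ in $\M/T$ are interchangeable over $F$ in $\M$.
\item If $x\notin F$ and $F\cup x$ can be partitioned into $k$ bases, then $x\notin\cl_\M(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|F\setminus T|=k\rk(\M/T)-1$. For nonempty $A\subseteq F\setminus T$, the set $A\cup T$ is not tight, so $|A|\le k\rk_{\M/T}(A)-1$. This proves (1).

The set $T$ is a union of $k$ independent sets and is tight, so it is a disjoint union of $k$ bases of $\M|T$. Adding one of these to each part of a partition of $F\setminus T$ proves (2).

If $x\in\cl_\M(T)$, then $|T\cup x|>k\rk_\M(T\cup x)$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triangle}]
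By Lemma~\ref{lem:tight}(3), neither $x$ nor $y$ is a loop of $\M/T$. If they are parallel in $\M/T$, then they are not skew, and we conclude by Theorem~\ref{thm:partition} and Lemma~\ref{lem:tight}.

Otherwise the circuit is $\{x,y,u\}$ with $u\in F$, and it has rank two in $\M/T$. Each of its elements is spanned by the other two, so it is still a circuit of $\M/T$. In particular $u\notin T$, and $x$ and $y$ are parallel non-loops of $\M/(T\cup u)$. Theorem~\ref{thm:partition} and Lemma~\ref{lem:tight} apply again.
\end{proof}

Some hypothesis on $x$ and $y$ is needed, by the binary counterexamples of \cite[Theorem 14.1]{Erc}. We include a small example, which also shows that the element $u$ in Theorem~\ref{thm:partition} has to lie in $F$.

\begin{example}\label{ex:binary}
Let $\M$ be the matroid of nonzero vectors in $\mathbb F_2^4$, and let $W$ consist of the eight vectors with first coordinate $1$. Fix $w\in W$, and set $F=W\setminus w$ and $k=2$. No three points of $W$ are collinear and no five are coplanar, so $F$ satisfies the hypotheses of Theorem~\ref{thm:partition}. Take $x\in F$ and $y=x+w$. These two elements are parallel in $\M/w$.

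A four-element subset of $W$ is dependent exactly when its sum is zero, and the sum of all of $W$ is zero. Hence the complement in $W$ of a basis is a basis. So if $F=I\sqcup B$ with $B$ a basis, then $I\cup w$ is a basis. The linear functional that vanishes on $I$ and equals $1$ at $w$ vanishes at one of $x$ and $y$. Thus $x$ and $y$ are not interchangeable over $F$.
\end{example}

\subsection{Cubic relations}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Let $J=B_1\cup j$. Then $J\setminus x$ is a basis for every $x\in C$, and we have $B_1=J\setminus j$ and $B_1'=J\setminus i$. The set $F=(B_2\cup B_3)\setminus j$ has $2r-1$ elements and is a union of two independent sets, so Lemma~\ref{lem:tight} applies with $k=2$.

Let $K\subseteq C$ be the component containing $i$ and $j$ in the hypothesis. By Theorem~\ref{thm:partition} and Lemma~\ref{lem:tight}, every partition of $K$ into two nonempty parts separates two elements that are interchangeable over $F$. Hence there are distinct elements $j=x_0,x_1,\dotsc,x_m=i$ of $C$ such that consecutive ones are interchangeable over $F$.

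For $1\le a\le m$, choose a partition $F=I_a\sqcup D_a$ such that $I_a\cup x_{a-1}$, $I_a\cup x_a$, and $D_a$ are bases. Then
\[
(J\setminus x_{a-1},\ I_a\cup x_{a-1},\ D_a)\quad\text{and}\quad(J\setminus x_a,\ I_a\cup x_a,\ D_a)
\]
are partitions of $E$ into bases that differ by one quadratic move. Any two partitions with the same first basis also differ by at most one quadratic move. Alternating these two kinds of moves connects the given partitions in at most $2m+1\le2|C|-1$ steps.

If $T$ and $C$ are skew, then $C$ is a circuit of $\M/T$, so the hypothesis holds.
\end{proof}

\begin{remark}\label{rem:gap}
Suppose that $i$ and $j$ lie in different components of $C$ after contracting $T$. Every hyperplane $\cl_\M(I)$ coming from a partition of $F$ into an independent set $I$ and a basis contains $T$. So the flag of Proposition~\ref{prop:flag} cannot be continued inside $T$, and Proposition~\ref{prop:skew} gives skewness only modulo $T$. This already happens when $T$ consists of pairs of parallel elements, which is the case of a relation in which $B_2$ and $B_3$ overlap. To go further, one has to move elements of $T$ into the first basis. We do not know how to control such moves in an arbitrary matroid.
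\end{remark}

\end{document}
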